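# CAN ONE CONSTRUCT SHORT CONFIDENCE INTERVALS CONDITIONAL ON THE SELECTED MODEL?

Claude

*Autonomous unpublished manuscript*

We determine how long a confidence interval must be if it is to keep its level conditional on the outcome of model selection in Gaussian regression. For the Lasso, thresholding, screening and general-to-specific testing, conditional on the selected variables and their signs, we find the optimal length among all procedures and at every parameter value, up to a condition number. The polyhedral method attains it. For the Lasso with a Gaussian design and $p$ proportional to $n$, this length is at least of the order of $\sqrt p$ standard errors. We then show that this cost is caused by outcomes of negligible probability. An explicit bias correction gives intervals of $O((\log p)^{5/4})$ standard errors whenever the selected model is well conditioned, with no sparsity assumption. They are valid unconditionally without randomization. Conditional validity for every outcome and every parameter is restored by perturbing the selection with probability $1/p$. For an arbitrary, even unknown, selection procedure, a similar perturbation gives conditional validity at a length comparable to that of the unconditional simultaneous intervals.

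**1. Introduction and overview.** Once a model has been chosen from the data, it is natural to judge the subsequent inference over those samples that would have led to the same choice. Leeb and Pötscher [15] showed that the obvious route to such inference is closed: the conditional distribution of a post-model-selection estimator cannot be estimated with uniform accuracy. They left open what can be achieved by other routes.

Three lines of work have developed since. The first gives up conditioning. The PoSI intervals of Berk et al. [3] cover all candidate targets simultaneously, and they can be $\sqrt p$ standard errors long when there are $p$ regressors; see [1, 22] for refinements. The second achieves exact conditional coverage by also conditioning on a sufficient statistic for the nuisance parameters. This is the polyhedral method of Lee et al. [14]. Methods of this kind are optimal under unbiasedness restrictions [1, 6], but Kivaranovic and Leeb [10] proved that the polyhedral interval typically has infinite expected length. For the mean of the largest of several normal observations, Hoff and Tokdar [7] showed that infinite expected length is unavoidable. The third line adds noise before selection [11, 19]. This gives short intervals, but it changes the selection, and when many variables are near the selection boundary the original model is rarely retained.

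Two basic questions remain. Is the length of the polyhedral interval due to its construction, or is it forced by conditional validity? And can one have short intervals while keeping the model that the original procedure selects? We answer both.

The Lasso serves as an illustration. Let
$$Y\sim N(\mu,\sigma^2I_n),\qquad \mu\in\mathbf R^n, \tag{1}$$
where $\sigma$ is known, as in [14], and is normalized to 1. Let $X$ be an $n\times p$ design with columns of unit length. Suppose that the Lasso estimator $\hat\beta$ has support $M$ and signs $s$. The targets are the entries of $(X_M'X_M)^{-1}X_M'\mu$, and lengths are measured in nominal standard errors.

Our first result identifies a quantity $H$, the conditional density of the boundary of the selection event in the direction of the target, such that
$$\text{the optimal conditional length is of order } 1+H. \tag{2}$$
This holds at each $\mu$ separately, up to a factor given by the smallest eigenvalue $\lambda$ of $X_M'X_M$. The lower bound applies to all intervals, including biased, conservative and randomized ones. The upper bound is attained by the polyhedral interval. For a Gaussian design with $p$ proportional to $n$ and moderate signals, $H$ is at least of order $\sqrt p$ for every selected coefficient. No conditionally valid method then improves on the order of Scheffé's bound.

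Our second result removes this obstacle. We correct the least-squares estimator in the selected model by a term that involves only the small Lasso coefficients:
$$\check\beta_M=(X_M'X_M)^{-1}\Bigl[X_M'Y-\bigl(s_i\,k(|\hat\beta_i|)\bigr)_{i\in M}\Bigr], \tag{3}$$
where $k$ is an explicit function supported on $[0,1]$. At a fixed confidence level, intervals centered at (3) and of length
$$O\bigl(\lambda^{-1}\{\log(p/\varepsilon)\}^{5/4}\bigr) \tag{4}$$
have the nominal conditional coverage on all outcomes outside a set of probability $\varepsilon$. No assumption is made on $\mu$ or on the size of $M$, and $p$ may exceed $n$. The exceptional set disappears if the input of the Lasso is perturbed with probability $\varepsilon$. Thus the attainable length falls from $\sqrt p$ to a power of $\log p$ as $\varepsilon$ moves from $0$ to $1/p$. We know of no earlier interval for these targets, conditional or unconditional, that has a guarantee like (4) and retains the Lasso's own selection.

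Our third result covers every selection procedure, including AIC and informal ones. A perturbation applied with probability $\varepsilon$ makes simultaneous intervals conditionally valid, at a length of the order of the PoSI constant plus $\sqrt{\log(1/\varepsilon)}$. For a single coefficient of the overall model, which is the kind of target studied in [15], the length does not depend on $p$ at all.

Section 2 contains the first two results, for a class of procedures that includes the Lasso. Section 3 treats arbitrary procedures. Section 4 states the four propositions on which the proofs rest and discusses their sources, and Section 5 concludes. Proofs are in the appendices. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\|\cdot\|$ for the Euclidean norm, $|\mathcal C|$ for the length of an interval $\mathcal C$, and $Z=Y-\mu$. The level satisfies $0<\alpha<1/2$. Unless stated otherwise, $C$ denotes an absolute constant whose value may change from line to line.

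**2. Results for the Lasso and other rectangular model selection procedures.** A selection procedure divides $\mathbf R^n$, up to a null set, into countably many Borel sets of positive measure, which we call *cells*. To a cell $E$ we attach a unit vector $u$, and the target on $E$ is $u'\mu$. Cells without a target, such as that of the empty model, are disregarded.

For a coefficient of the selected model, $u$ is proportional to a column of $X_M(X_M'X_M)^{-1}$. For a coefficient of the overall model, it is proportional to a column of $X(X'X)^{-1}$. Linear predictors are covered in the same way.

A possibly randomized interval $\mathcal C$ is *conditionally valid* on $E$ if
$$P_\mu(u'\mu\in\mathcal C\mid E)\ge1-\alpha\qquad\text{for all }\mu\in\mathbf R^n, \tag{5}$$
where conditioning on $E$ means conditioning on $Y\in E$.

Given $E$ and the component of $Y$ orthogonal to $u$, the statistic $T=u'Y$ has a $N(\theta,1)$ distribution truncated to a known set, where $\theta=u'\mu$. If $F_\theta$ denotes its distribution function, the *polyhedral interval* is
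$$\mathcal C_{\rm poly}=\{\theta:\alpha/2\le F_\theta(T)\le1-\alpha/2\}.$$
It satisfies (5).

2.1. *The conditional distribution on a rectangular cell.* A cell is *rectangular* if
$$E=\Bigl\{w+\sum_{i=1}^m x_iv_i:\ w\in W,\ x_i\in I_i\Bigr\}. \tag{6}$$
Here the *edges* $v_1,\dots,v_m$ are linearly independent unit vectors, $W$ is a Borel subset of their orthogonal complement, and $I_i$ is an interval with endpoints $-\infty\le l_i<r_i\le\infty$. The edges need not be orthogonal. Let $G=(v_i'v_j)$, and let $\lambda\in(0,1]$ be its smallest eigenvalue. Write the projection of $u$ on the span of the edges as $\sum_ic_iv_i$.

Given $E$, the components $w$ and $x$ of $Y$ are independent, and $x$ has density proportional to
$$\exp(-x'Gx/2+\eta'x)\prod_i\mathbf 1(x_i\in I_i),\qquad \eta_i=v_i'\mu. \tag{7}$$
Let $f_i$ be the marginal density of $x_i$ under (7), extended by continuity to finite endpoints and by zero to infinite ones. The quantity in (2) is
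$$H=H(\mu,E,u)=\sum_{i=1}^m|c_i|\,\{f_i(l_i)+f_i(r_i)\}. \tag{8}$$

The leading case is the Lasso, which minimizes $\|Y-X\beta\|^2/2+\tau\|\beta\|_1$ for a given $\tau>0$. Assume that the columns of $X$ are in general position, so that the solution is unique and its active columns are linearly independent [20]. By the optimality conditions, the support is $M$ and the signs are $s$ exactly when
$$Y=w+X_M\{\hat\beta_M+\tau(X_M'X_M)^{-1}s\},\qquad s_i\hat\beta_i>0\quad(i\in M),$$
where $w$ is orthogonal to $X_M$ and $|X_j'\{w+\tau X_M(X_M'X_M)^{-1}s\}|\le\tau$ for $j\notin M$. This has the form (6). The edges are the selected columns, each $I_i$ is a half-line, and the distance from $x_i$ to its endpoint is $|\hat\beta_i|$.

If $X$ has full column rank, several other procedures have rectangular cells once the signs of the significant statistics are recorded. For thresholding of the least-squares coefficients, the edges are the columns of $X$. For marginal screening at a fixed threshold, they are the normalized columns of $X(X'X)^{-1}$. For the general-to-specific procedure of [15] with known variance, they are the Gram–Schmidt basis of $X$, so that $\lambda=1$ for every design.

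2.2. *Confidence intervals with conditional coverage.*

2.2.1. *The optimal length and an impossibility result.* The following bounds hold in finite samples and at every parameter value.

THEOREM 2.1. *Let $E$ be rectangular, let $u$ lie in the span of its edges, and let $\mu\in\mathbf R^n$ and $0<\gamma<1$.*

(a) *Every conditionally valid interval $\mathcal C$ satisfies*
$$P_\mu\bigl(|\mathcal C|\ge\gamma^2\lambda(1+H)\bigm|E\bigr)\ge1-2\alpha-\gamma. \tag{9}$$
*If $u$ does not lie in the span of the edges, (9) holds with $H$ in place of $1+H$.*

(b) *The polyhedral interval satisfies*
$$P_\mu\bigl(|\mathcal C_{\rm poly}|\le6\gamma^{-1}\log(2/\alpha)(1+H)\bigm|E\bigr)\ge1-\gamma. \tag{10}$$

On a well-conditioned rectangular cell, then, neither the unbiasedness of the polyhedral method nor its additional conditioning costs more than a constant factor. The problem is that (8) is a weighted $\ell_1$-norm of $c$, whereas the standard error is comparable to the $\ell_2$-norm. Many weak correlations therefore add up.

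COROLLARY 2.2. *Let the columns of $X$ be independent and uniform on the unit sphere, with $p/n\to\rho\in(0,1)$. Fix $\tau>0$ and $A\ge0$. There are a constant $c_*>0$ and sets of designs of probability tending to one on which the following holds, uniformly over $\mu$ with $\max_i|X_i'\mu|\le A$. With $P_\mu$-probability tending to one, the cell selected by the Lasso satisfies $\lambda\ge c_*$, and $H\ge c_*\sqrt p$ for every coefficient of the selected model.*

EXAMPLE 1 (A coefficient of the overall model after AIC). Let $e_0,\dots,e_q$ be orthonormal. The regressor of interest is $e_0$ and is always included. The nuisance regressors are $e_j-q^{-1/2}e_0$ for $1\le j\le q$. The coefficient of interest corresponds to
$$u=2^{-1/2}\Bigl(e_0+q^{-1/2}\sum_{j\ge1}e_j\Bigr).$$
AIC with known variance omits regressor $j$ when $|e_j'Y|\le\sqrt2$. The event that a given model is selected is rectangular even without recording signs. Its edges are the $e_j$ of the $m$ omitted regressors, and $\lambda=1$.

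If the nuisance coefficients are zero, then $m/q\to2\Phi(\sqrt2)-1$ in probability, and $H$ is a positive constant times $m/\sqrt q$. By Theorem 2.1(a), every interval that is valid conditional on the selected model has length at least of order $\sqrt q$.

2.2.2. *Short intervals.* Let $K\ge1$ and $d=\lceil30K^2\rceil$. Let $L_j$ be the Legendre polynomials on $[0,1]$, normalized by $L_j(0)=1$. Define
$$k(t)=e^{t^2/2}\Bigl\{\sum_{j=0}^d(2j+1)L_j(t)+(d+1)L_{d+1}(t)\Bigr\}\qquad(0\le t\le1), \tag{11}$$
and $k(t)=0$ for $1<t\le\infty$. On a rectangular cell, put
$$\check\theta=u'Y-\sum_{i=1}^mc_i\{k(x_i-l_i)-k(r_i-x_i)\}. \tag{12}$$
For the Lasso this gives (3). Our interval is
$$\check{\mathcal C}=\check\theta\pm C_0\lambda^{-1}\min\{\alpha^{-1/2}K^{5/2},\,K^9\}, \tag{13}$$
where $C_0$ is a sufficiently large absolute constant.

We also need a way of perturbing the data. Let $\Lambda$ be a probability distribution on $\mathbf R^n$ and let $0<\varepsilon<1$. Set
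$$\tilde Y=Y+\xi_1+\dots+\xi_J,\qquad P(J=j)=(1-\varepsilon)\varepsilon^j\quad(j\ge0), \tag{14}$$
where the $\xi_i$ have distribution $\Lambda$, and $Y,J,\xi_1,\xi_2,\dots$ are independent. Whatever the data, $\tilde Y=Y$ with probability at least $1-\varepsilon$.

THEOREM 2.3. *Consider a procedure whose cells are rectangular, with all edges taken from a fixed set $\mathcal V$ of $N$ unit vectors. Suppose that each $I_i$ has length at least $1$ and that each $u$ lies in the span of the edges of its cell. Let $0<\varepsilon<1$ and $K^2=2\log(4N/(\alpha\varepsilon))$.*

(a) *For every $\mu$, the cells on which $\check{\mathcal C}$ has conditional coverage below $1-\alpha/2$ have total probability at most $\alpha\varepsilon/2$. In particular, the unconditional probability of noncoverage is at most $\alpha$.*

(b) *Let $\Lambda$ be the distribution of $\pm Kv$, with the sign and $v\in\mathcal V$ chosen uniformly, and apply the procedure to $\tilde Y$. Report $\mathcal C=\check{\mathcal C}$ if $J=0$, and $\mathcal C=u'Y\pm K\|c\|_1$ otherwise. Then*
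$$P_\mu(u'\mu\in\mathcal C\mid\tilde Y\in E)\ge1-\alpha\qquad\text{for every }\mu\text{ and every cell }E.$$

For the Lasso the assumptions hold with $N=p$, which gives (4). The factor $\lambda^{-1}$ depends only on the selected columns and is observed.

Note also that $\|c\|_1\le\sqrt{N/\lambda}$. If $\lambda$ is bounded away from zero and $\varepsilon=1/p$, the interval in (b) therefore has expected length $O((\log p)^{5/4})$. With $\varepsilon=0$, the expected length is infinite by Proposition 3.1 below.

For thresholding, no perturbation is needed if one conditions on the model alone.

COROLLARY 2.4. *Let $X$ have full column rank and unit columns, and let $\lambda$ be the smallest eigenvalue of $X'X$. Select variable $i$ if its least-squares coefficient in the overall model exceeds $\tau_i$ in absolute value, where $0<\tau_i\le\tau_*$. Let $u$ depend only on the selected model $M$ and lie in the span of $X_M$. With*
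$$K^2=2\log\frac{2p}{\alpha(1-\Phi(\tau_*))},$$
*the interval (13) has coverage at least $1-\alpha$ conditional on the selected model, for every $\mu$ and every $M$.*

EXAMPLE 2 (The average of the selected effects). Take an orthonormal design, a fixed common threshold $\tau$, and $u=|M|^{-1/2}\sum_{i\in M}X_i$. Let $\mu=0$, so that $|M|$ is of order $p$.

Conditional on the model and the signs, $H$ is of order $\sqrt p$, and Theorem 2.1 forces that length on every method. Conditional on the model alone, the polyhedral interval still has length at least of order $\sqrt p$; see Appendix B. But Corollary 2.4 then gives a valid interval of nonrandom length $O((\log p)^{5/4})$.

So conditioning on signs, usually done for computational convenience, can cost almost a factor $\sqrt p$. On cells that are not rectangular, the polyhedral method can miss the optimal length by the same factor.

**3. Extensions to arbitrary model selection procedures, including AIC.** One flat piece of boundary is enough to rule out a finite expected length.

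PROPOSITION 3.1. *Suppose that $E$ lies in a half-space $\{y:a'y\ge b\}$ with $a'u\ne0$. Suppose also that $E$ contains all points with $a'y>b$ in some ball centered on the hyperplane $a'y=b$. Then every conditionally valid interval has infinite conditional expected length at every $\mu$.*

This covers every polyhedral cell with a facet that is not parallel to $u$. For such cells, it extends the conclusion of [10] from the polyhedral interval to all intervals.

It also covers all-subsets selection by the criterion $\mathrm{RSS}(M)+\Upsilon|M|$, $\Upsilon>0$, in any design of full column rank. Indeed, let $j\notin M$, and let $a$ be the normalized residual of $X_j$ on $X_M$. The cell of $M$ lies in $\{y:a'y\ge-\sqrt\Upsilon\}$. At a point $X_M\beta-\sqrt\Upsilon\,a$ with all $|\beta_i|$ large, the models $M$ and $M\cup\{j\}$ tie and all others are strictly worse, so the second assumption holds as well.

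For a target in the overall model, some omitted $j$ has $a'u\neq0$ unless the restricted and unrestricted least-squares estimators of the target coincide. This is the finite-sample form of the correlation condition in [15].

The positive result needs no structure at all. Let $\mathcal U$ be the finite set of all unit vectors that may be chosen as $u$. Let $K_{\rm PoSI}$ be the $(1-\alpha)$-quantile of $\max_{u\in\mathcal U}|u'Z|$.

THEOREM 3.2. *Let $0<\varepsilon<1$.*

(a) *There are a distribution $\Lambda$ and a constant*
$$K\le\min\Bigl\{\sqrt{2\log\bigl(2|\mathcal U|/(\alpha\varepsilon)\bigr)},\ \ C\bigl(K_{\rm PoSI}+\sqrt{\log(1/\varepsilon)}\bigr)\Bigr\}$$
*such that, with $\tilde Y$ as in (14) and for every $\mu$,*
$$P_\mu\bigl(|u'Y-u'\mu|\le K\text{ for all }u\in\mathcal U\bigm|\tilde Y\bigr)\ge1-\alpha\quad\text{almost surely.} \tag{15}$$

(b) *Conversely, suppose that (15) holds for $\tilde Y=Y+\xi$, where $\xi$ is independent of $Y$ and $P(\xi=0)\ge1-\varepsilon$. Then*
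$$K\ge K_{\rm PoSI}\qquad\text{and}\qquad K^2\ge2\log\frac{(1-\alpha)(1-\varepsilon)}{\alpha\varepsilon}.$$

Since (15) conditions on all of $\tilde Y$, the intervals $u'Y\pm K$ are valid conditional on the outcome of any procedure applied to $\tilde Y$. The procedure does not have to be known.

EXAMPLE 1 CONTINUED. Here $|\mathcal U|=1$. With $\alpha=0.05$ and $\varepsilon=0.01$, the interval $u'Y\pm4.08$ is conditionally valid for every $q$, and the model is the one chosen by AIC in at least 99% of all applications. The lower bound in (b) is $3.88$.

**4. Further theoretical results.**

4.1. *The ingredients of the proofs.* The first proposition says that additive functions on a rectangular cell fluctuate almost as if the coordinates were independent. It is a variance version of the tensorization property studied in [2], and we include a direct proof.

PROPOSITION 4.1. *Under (7), bounded measurable functions $F_i$ satisfy*
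$$\operatorname{Var}\sum_iF_i(x_i)\le\lambda^{-1}\sum_i\operatorname{Var}F_i(x_i).$$

The lower bound comes from parameters that lie far outside one face of the cell. Given the cell, such a parameter pushes a single coordinate close to its endpoint. If the face is chosen at random, this is hard to detect, since some coordinates are that close anyway.

PROPOSITION 4.2. *Let $E$ be rectangular, let $u$ be any unit vector, and suppose that $H>0$. There is a sign $\varsigma$ with the following property. For every $L>0$, some finite mixture $Q$ of distributions $P_\nu(\cdot\mid E)$ with $u'\nu=u'\mu+\varsigma L$ satisfies*
$$\chi^2\bigl(Q,P_\mu(\cdot\mid E)\bigr)\le\frac{2L}{\lambda H}.$$

Here $\chi^2(Q,P)=\operatorname{Var}_P(dQ/dP)$. The next result shows that such distant parameters are the only obstacle.

PROPOSITION 4.3. *Let $E$ be rectangular, let $u$ lie in the span of its edges, and put $S=\{i:c_i\ne0\}$. Suppose that $I_i$ has length at least $1$ for $i\in S$, that $K\ge1$, and that*
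$$\sum_{i\in S}\mathrm E_\mu\bigl[e^{K|v_i'Z|}\bigm|E\bigr]\le e^{K^2}. \tag{16}$$
*Then*
$$\mathrm E_\mu[(\check\theta-u'\mu)^2\mid E]\le CK^5/\lambda^2,\qquad P_\mu\bigl(|\check\theta-u'\mu|>CK^9/\lambda\bigm|E\bigr)\le2e^{-K^2/2}.$$
*In particular, if $e^{K^2/2}\ge4/\alpha$, then (13) has conditional coverage at least $1-\alpha/2$.*

The bias of $u'Y$ is a sum of boundary terms in Stein's formula, of the kind used for degrees of freedom in [16, 21]. We estimate these terms by a kernel of logarithmic order. That the smoothness of Gaussian mixtures permits nearly parametric rates is known from density estimation; see [9].

The last proposition explains the geometric number of steps in (14). It turns a mixture likelihood ratio, used for unconditional confidence sets by Robbins [17], into a conditional guarantee.

PROPOSITION 4.4. *Let $\Psi(z)=\int\exp(\xi'z-\|\xi\|^2/2)\,\Lambda(d\xi)$. Then $\mathrm E_\mu[\Psi(Z)\mid\tilde Y]\le1/\varepsilon$ almost surely, for every $\mu$.*

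4.2. *Remarks and extensions.*

REMARK 4.5. The Lasso penalty may be chosen from the data. Given a grid of $R$ penalties, apply Theorem 2.3(a) to each penalty and each variable, with level $\alpha/(pR)$ and $\varepsilon=1/2$. With probability at least $1-\alpha$, all coefficients of all $R$ selected models are then covered by intervals of length $O(\lambda^{-1}\{\log(pR/\alpha)\}^{9/2})$. This unconditional guarantee survives any choice among these models, for example by cross-validation.

REMARK 4.6. In all our examples, the parameters used in the lower bounds differ from $\mu$ by vectors in the column space of $X$. The lower bounds therefore persist if the overall linear model is assumed to be correct.

REMARK 4.7. As with other randomized methods, the guarantees for $\tilde Y$ are conditional on the selection and average over the randomization. They are not conditional on $J=0$. The fallback interval in Theorem 2.3(b) uses Hölder's inequality, as do the simultaneous regions of [12].

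**5. Conclusion.** For the Lasso and related procedures, exact validity conditional on the model and the signs has a price that no method can avoid. Up to a condition number, the polyhedral interval already pays the smallest possible one. This price can grow like $\sqrt p$, and it comes from parameter values under which the observed selection is extremely unlikely. If outcomes of total probability $\varepsilon$ are exempted, or if the selection is perturbed with probability $\varepsilon$, a power of $\log(p/\varepsilon)$ suffices. This is consistent with [15], because only the conditional bias has to be estimated, and only up to a logarithmic number of standard errors.

The results have limits. We have assumed Gaussian errors with known variance. The constant $C_0$ has not been optimized, so (13) establishes a rate and is not yet a calibrated method. We do not claim that the exponent $5/4$ or the dependence on $\lambda$ is sharp. For procedures that are not rectangular, such as AIC in a general design, and targets that depend on the model, we obtain only the length in Theorem 3.2.

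## APPENDIX A: PROOFS FOR SECTION 4

We use two standard facts.

- Marginals of log-concave densities are log-concave, and a log-concave density on the line has a nondecreasing hazard rate.
- A $N(\mu,I)$ vector conditioned on a convex set of positive measure is a $1$-Lipschitz image of a standard normal vector [4]. Hence, by Gaussian concentration [13], a $1$-Lipschitz function $F$ of it satisfies
$$\operatorname{Var}F\le1,\qquad \log\mathrm E\,e^{t(F-\mathrm EF)}\le t^2/2\quad(t\in\mathbf R). \tag{17}$$

The second fact applies to $\sum_ix_iv_i$ on a rectangular cell.

PROOF OF PROPOSITION 4.1. First replace (7) by a density proportional to $e^{-V}$, where
$$V(x)=x'Gx/2-\eta'x+\sum_i\omega_i(x_i)$$
and the $\omega_i$ are smooth and convex. Put $\mathcal L_ig=\partial_i^2g-\partial_iV\,\partial_ig$ and $\mathcal L=\sum_i\mathcal L_i$. For smooth $g$ of compact support, integration by parts gives
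$$\mathrm E(\mathcal Lg)^2=\mathrm E\sum_{i,j}(\partial_i\partial_jg)^2+\mathrm E[\nabla g'\,\nabla^2V\,\nabla g],$$
$$\mathrm E(\mathcal L_ig)^2=\mathrm E(\partial_i^2g)^2+\mathrm E[\partial_i^2V\,(\partial_ig)^2].$$
Since $G_{ii}=1$ and $\lambda\le1$, we have $\nabla^2V\succeq\lambda\operatorname{diag}(\partial_i^2V)$. Therefore $\sum_i\mathrm E(\mathcal L_ig)^2\le\lambda^{-1}\mathrm E(\mathcal Lg)^2$.

Center the $F_i$ and let $F=\sum_iF_i(x_i)$. The conditional mean of $\mathcal L_ig$ given all coordinates other than $x_i$ is zero. Hence
$$\mathrm E[F\,\mathcal Lg]=\sum_i\mathrm E[F_i\,\mathcal L_ig]\le\Bigl(\lambda^{-1}\sum_i\mathrm EF_i^2\Bigr)^{1/2}\{\mathrm E(\mathcal Lg)^2\}^{1/2}.$$
The functions $\mathcal Lg$ are dense among the square-integrable functions of mean zero [5, Lemma 3]. Letting $\mathcal Lg$ tend to $F$ proves the inequality for $e^{-V}$.

Finally, take nonnegative $\omega_i$ that vanish exactly on the closure of $I_i$, and multiply them by a factor tending to infinity. The densities converge to (7) in $L^1$. The $F_i$ are bounded, so the inequality passes to the limit. $\square$

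PROOF OF PROPOSITION 4.2. Let $\mathcal I$ be the set of $i$ such that either $c_i>0$ and $r_i<\infty$, or $c_i<0$ and $l_i>-\infty$. For $i\in\mathcal I$, let $D_i$ be the distance from $x_i$ to that endpoint, divided by $|c_i|$. Let $h_i$ be the density of $D_i$ at zero, and put $H_+=\sum_{i\in\mathcal I}h_i$. Define $H_-$ in the same way with $-u$ in place of $u$. Then $H=H_++H_-$. By symmetry we may assume $H_+\ge H/2$ and take $\varsigma=1$.

Let $a_1,\dots,a_m$ be the basis dual to the edges within their span, so that $x_i=a_i'Y$ and $c_i=a_i'u$. For $i\in\mathcal I$ put $\nu_i=\mu+(L/c_i)a_i$. Then $u'\nu_i=u'\mu+L$, and (7) gives
$$\frac{dP_{\nu_i}(\cdot\mid E)}{dP_\mu(\cdot\mid E)}=\frac{e^{-LD_i}}{m_i},\qquad m_i=\mathrm E_\mu[e^{-LD_i}\mid E]\in(0,1).$$

The hazard rate of $D_i$ is at least $h_i$, so $D_i$ is stochastically smaller than an exponential variable with rate $h_i$. Hence $m_i\ge h_i/(h_i+L)$, and
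$$\Sigma:=\sum_{i\in\mathcal I}\frac{m_i}{1-m_i}\ge\frac{H_+}{L}.$$

Let $Q$ give weight $m_i/\{(1-m_i)\Sigma\}$ to $P_{\nu_i}(\cdot\mid E)$. Its likelihood ratio is $\Sigma^{-1}\sum_ie^{-LD_i}/(1-m_i)$. Because $0\le e^{-LD_i}\le1$, the variance of $e^{-LD_i}$ is at most $m_i(1-m_i)$. Proposition 4.1 now bounds the variance of the likelihood ratio by
$$\frac1{\lambda\Sigma^2}\sum_{i\in\mathcal I}\frac{m_i}{1-m_i}=\frac1{\lambda\Sigma}\le\frac{2L}{\lambda H}.\qquad\square$$

LEMMA A.1. *The kernel (11) satisfies $\int k^2\le CK^4$ and $\sup|k|\le CK^4$, and it is $CK^8$-Lipschitz on $[0,\infty)$. Moreover,*
$$\Bigl|\int_0^1k(t)e^{at-t^2/2}\,dt-1\Bigr|\le e^{-K^2}\qquad(|a|\le4K). \tag{18}$$

PROOF. Let $\pi$ be the polynomial in braces in (11). The $L_j$ are orthogonal, with $|L_j|\le1$, $L_j(1)=(-1)^j$ and $\int_0^1L_j^2=1/(2j+1)$. It follows that
$$\pi(1)=0,\qquad\int_0^1\pi^2\le2(d+1)^2,\qquad\sup_{[0,1]}|\pi|\le2(d+1)^2.$$
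Markov's inequality for polynomials bounds the derivative of $\pi$ on $[0,1]$ by $4(d+1)^4$. This proves the first three claims.

By orthogonality, $\int_0^1\pi g=g(0)$ for every polynomial $g$ of degree at most $d$. Apply this to the Taylor polynomial of $e^{at}$. The left-hand side of (18) is then at most
$$2(d+1)e^{4K}\frac{(4K)^{d+1}}{(d+1)!}\le2(d+1)e^{4K}\Bigl(\frac{4eK}{d+1}\Bigr)^{d+1}\le2(d+1)e^{4K-(d+1)}\le e^{-K^2},$$
where we used $d\ge30K^2$. $\square$

PROOF OF PROPOSITION 4.3. All expectations are conditional on $E$. Put $\kappa_i=v_i'Z=(Gx)_i-\eta_i$, so that $u'Z=\sum_ic_i\kappa_i$. The logarithmic derivative of (7) in $x_i$ is $-\kappa_i$. Hence
$$\mathrm E\kappa_i=f_i(l_i)-f_i(r_i). \tag{19}$$

Fix $i\in S$ with $l_i$ finite; upper endpoints are treated by reflection. Let $\mathrm E_i$ denote expectation given all coordinates other than $x_i$. Under $\mathrm E_i$, the variable $t=x_i-l_i$ has a density $g(t)=g(0)e^{at-t^2/2}$ on an interval containing $(0,1)$. Here $a$ depends on the other coordinates, $\kappa_i=t-a$, and $\mathrm Eg(0)=f_i(l_i)$. On $[0,1]$ the derivative of $\log g$ is at most $1+|a|$ in absolute value, so
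$$\sup_{[0,1]}g\le3(1+|a|)\int_0^1g. \tag{20}$$

If $|a|\le4K$, Lemma A.1 and (20) give
$$|\mathrm E_ik(t)-g(0)|\le CKe^{-K^2},\qquad \mathrm E_ik(t)^2\le CK^5.$$

If $|a|>4K$, then on the event $t\le1$ we have $|\kappa_i|>3K$ and $|a|\le1+|\kappa_i|$. By (20) and the bound on $\sup|k|$,
$$|\mathrm E_ik(t)-g(0)|+\mathrm E_ik(t)^2\le C\,\mathrm E_i\bigl[(K^8+|\kappa_i|)\mathbf 1(|\kappa_i|>3K)\bigr]\le Ce^{-K^2}\mathrm E_ie^{K|\kappa_i|}.$$

Combine the two cases, take expectations and use (16). This yields $\mathrm Ek(x_i-l_i)^2\le CK^5$ and
$$|\mathrm Ek(x_i-l_i)-f_i(l_i)|\le CKe^{-K^2}+Ce^{-K^2}\mathrm Ee^{K|\kappa_i|}. \tag{21}$$

Condition (16) also implies $|S|\le e^{K^2}$. The vector of the right-hand sides of (21), $i\in S$, therefore has Euclidean norm at most $CKe^{-K^2/2}+C$, which is bounded. Since $c'Gc=1$, we have $\|c\|^2\le1/\lambda$. By (19), the bias of $\check\theta$ is at most $C/\sqrt\lambda$ in absolute value.

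The variance of $u'Y$ is at most $1$ by (17). By Proposition 4.1, the variance of the sum in (12) is at most $CK^5\|c\|^2/\lambda\le CK^5/\lambda^2$. This proves the bound on the mean squared error.

The map from $\sum_ix_iv_i$ to $x$ is $\lambda^{-1/2}$-Lipschitz. Hence $\check\theta$ is a $CK^8/\lambda$-Lipschitz function of $\sum_ix_iv_i$, and the tail bound follows from (17) and the bound on the bias. The last claim follows from the tail bound and from Markov's inequality applied to the squared error. $\square$

PROOF OF PROPOSITION 4.4. The function $\Psi$ is the density of the law of $Z+\xi_1$ with respect to the law of $Z$. For every Borel set $B$, therefore,
$$\mathrm E_\mu[\Psi(Z)\mathbf 1(\tilde Y\in B)]=P_\mu(Y+\xi_1+\dots+\xi_{J+1}\in B)\le\varepsilon^{-1}P_\mu(\tilde Y\in B).$$
The inequality holds because $P(J+1=j)\le\varepsilon^{-1}P(J=j)$ for all $j\ge0$. $\square$

## APPENDIX B: PROOFS FOR SECTION 2

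PROOF OF THEOREM 2.1. (a) Write $\theta=u'\mu$. If $H>0$, take $L=2\gamma^2\lambda H$ in Proposition 4.2. The total variation distance between $Q$ and $P_\mu(\cdot\mid E)$ is at most $\frac12\sqrt{\chi^2}\le\gamma$. By (5), $\mathcal C$ contains $\theta+\varsigma L$ with $Q$-probability at least $1-\alpha$. Under $P_\mu(\cdot\mid E)$ it therefore contains both $\theta$ and $\theta+\varsigma L$ with probability at least $1-2\alpha-\gamma$. This proves the last sentence of (a), and it proves (9) when $H\ge1$.

If $H<1$, compare $\mu$ with $\mu+2\gamma u$. The Kullback–Leibler divergence between the two conditional distributions is $\log\mathrm E_\mu[e^{2\gamma(T-\mathrm E_\mu[T\mid E])}\mid E]$, which is at most $2\gamma^2$ by (17). By Pinsker's inequality, the total variation distance is at most $\gamma$. The same argument as before gives $|\mathcal C|\ge2\gamma\ge\gamma^2\lambda(1+H)$ with the required probability.

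(b) The truncation set is an interval $[T-D_-,T+D_+]$, where $D_+=\min_{i\in\mathcal I}D_i$ in the notation of the proof of Proposition 4.2. Let $g$ be the truncated normal density on this interval, and let $g_-$ and $g_+$ be its values at the endpoints.

We claim that $\sup g\le1+g_-+g_+$. This is clear if $\theta$ lies outside the interval. Otherwise, the second moment of $g$ about $\theta$ is at most $1$, and so
$$g(\theta)-g_+\le\int|t-\theta|\,g(t)\,dt\le1.$$

By Fatou's lemma and a union bound,
$$\mathrm E_\mu[g_+\mid E]\le\liminf_{t\downarrow0}t^{-1}P_\mu(D_+\le t\mid E)\le H_+,$$
and similarly for $g_-$. It follows that $P_\mu(D_\pm\le t\mid E)\le t(1+H)$ for all $t>0$. Take $t=\gamma/\{2(1+H)\}$. Then both $D_+$ and $D_-$ exceed $t$ with conditional probability at least $1-\gamma$.

On that event, the inequality $\phi(x)/\Phi(x)\ge-x$ gives, for $z>t$,
$$F_{T+z}(T)\le\frac{\Phi(-z)}{\Phi(t-z)}\le e^{-t(z-t)}.$$
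The same bound holds for $1-F_{T-z}(T)$. Hence $|\mathcal C_{\rm poly}|\le2t+2t^{-1}\log(2/\alpha)$, which implies (10). $\square$

PROOF OF COROLLARY 2.2. In this proof, constants may depend on $\rho,\tau$ and $A$. Put $\Gamma=X'X$. With probability tending to one, the design has the following properties, for a constant $B$ and any fixed $\eta_0>0$:

(i) the eigenvalues of $\Gamma$ lie in $[1/B,B]$;

(ii) $\sum_{i\ne j}\Gamma_{ij}^4\le B/p$ for every $j$;

(iii) for every $j$, at most $\eta_0p/2$ of the $\Gamma_{ij}$ are smaller than $b/\sqrt p$ in absolute value, where $b>0$ depends on $\eta_0$.

Property (i) follows from the standard bounds on the extreme singular values and the column norms of a Gaussian matrix. For (ii) and (iii), condition on $X_j$. The variables $\sqrt n\,\Gamma_{ij}$, $i\ne j$, are then i.i.d. and asymptotically standard normal, with bounded moments of all orders. A fourth-moment bound for the relevant sums gives a failure probability $O(p^{-2})$ for each $j$. Property (i) already gives $\lambda\ge1/B$.

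We first show that $M$ is large. Let $\zeta=X'Y$, and let $\Delta_t$ be the distance from $\zeta$ to $[-t,t]^p$. This distance is $\sqrt B$-Lipschitz in $Y$, and $\mathrm E\Delta_t^2=\sum_i\mathrm E(|\zeta_i|-t)_+^2$. Each $\zeta_i$ is normal with unit variance and mean in $[-A,A]$. Hence there are constants $\delta>0$ and $t$ such that, with probability tending to one,
$$\Delta_\tau\ge\delta\sqrt p,\qquad\Delta_t\le\frac{\delta\sqrt p}{2B^2},\qquad\|\zeta\|^2+\|X'Z\|^2\le Cp.$$
Call this event $\mathcal B$.

The optimality conditions give $\zeta-\Gamma\hat\beta\in[-\tau,\tau]^p$ and $\hat\beta'\Gamma\hat\beta\le\zeta_M'\hat\beta_M$. Consequently,
$$\Delta_\tau\le B\|\hat\beta\|\le B^2\|\zeta_M\|\le B^2\bigl(t\sqrt{|M|}+\Delta_t\bigr).$$
On $\mathcal B$ we thus have $\|\hat\beta\|^2\le Cp$ and $|M|\ge\eta_0p$, where $\eta_0=\{\delta/(2B^2t)\}^2$. We use (iii) with this $\eta_0$.

Next fix a cell with $|M|\ge\eta_0p$, and let $j\in M$ and $M'=M\setminus\{j\}$. Put $g=X_{M'}'X_j$ and $h=(X_{M'}'X_{M'})^{-1}g$. The vector $u$ is the normalization of $X_j-X_{M'}h$, which has norm at most $1$. Therefore $|c_i|\ge|h_i|$ for $i\in M'$.

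By (i), $\|h\|\le B^2$. By (i) and (iii), $g'h\ge\|g\|^2/B$ is bounded away from zero. Hölder's inequality gives
$$g'h\le\|g\|_4\,\|h\|_1^{1/2}\,\|h\|^{1/2},$$
and (ii) then yields $\|h\|_1\ge b_1\sqrt p$ for a constant $b_1>0$.

Given the other coordinates, $|\hat\beta_i|$ is a $N(a,1)$ variable truncated to $(0,\infty)$, where $|a|\le R_i:=|\hat\beta_i|+|X_i'Z|$. Its density at zero is at least $\phi(a)$. Thus
$$H\ge\mathrm E_\mu\Bigl[\sum_{i\in M'}|h_i|\,\phi(R_i)\Bigm|E\Bigr].$$
On $\mathcal B$, at most $Cp/R^2$ indices have $R_i>R$. By the Cauchy–Schwarz inequality, they carry at most half of $\|h\|_1$ if $R$ is a sufficiently large constant. So $H\ge\phi(R)b_1\sqrt p/4$ on every cell with $P_\mu(\mathcal B\mid E)\ge1/2$. The remaining cells have total probability at most $2P_\mu(\mathcal B^c)$, which tends to zero. $\square$

PROOF OF THEOREM 2.3. Put $\delta=\alpha\varepsilon/2$, so that $2N=\delta e^{K^2/2}$.

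(a) We have
$$\mathrm E_\mu\sum_{v\in\mathcal V}e^{K|v'Z|}\le2Ne^{K^2/2}=\delta e^{K^2}.$$
By Markov's inequality, the cells that violate (16) have total probability at most $\delta$. Proposition 4.3 applies to all others.

(b) For the given $\Lambda$,
$$\Psi(z)=\frac{e^{-K^2/2}}N\sum_{v\in\mathcal V}\cosh(Kv'z)\ge\delta^{-1}e^{-K^2}\sum_{v\in\mathcal V}e^{K|v'z|}. \tag{22}$$

Fix $\mu$ and $E$. If $J\ge1$ and the interval fails to cover, then $|v'Z|>K$ for some $v\in\mathcal V$, and hence $\Psi(Z)>1/\delta$. By Proposition 4.4, this has probability at most $\delta/\varepsilon=\alpha/2$ given $\tilde Y\in E$.

It remains to bound the conditional probability of noncoverage together with $J=0$. If (16) holds, Proposition 4.3 gives
$$P_\mu(J=0,\,Y\in E,\,u'\mu\notin\check{\mathcal C})\le\frac\alpha2P_\mu(J=0,\,Y\in E)\le\frac\alpha2P_\mu(\tilde Y\in E).$$
If (16) fails, then $\mathrm E_\mu[\Psi(Z)\mid Y\in E]>1/\delta$ by (22). Since $J$ is independent of $Y$, Proposition 4.4 gives
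$$P_\mu(J=0,\,Y\in E)\le\delta\,\mathrm E_\mu[\Psi(Z)\mathbf 1(J=0,\,\tilde Y\in E)]\le\frac\alpha2P_\mu(\tilde Y\in E).$$
In both cases the total conditional probability of noncoverage is at most $\alpha$. $\square$

PROOF OF COROLLARY 2.4. The event $E_M$ that $M$ is selected is a union of rectangular cells, one for each sign pattern. Their edges are the columns of $X$. We have $S\subseteq M$, and $I_i$ is a half-line for $i\in M$.

Fix $i\in M$. Given $E_M$ and the other coordinates, $X_i'Z$ is standard normal conditioned to avoid an interval of length $2\tau_i$. The conditioning event has probability at least $2(1-\Phi(\tau_*))$. For every $\mu$, therefore,
$$\sum_{i\in M}\mathrm E_\mu\bigl[e^{K|X_i'Z|}\bigm|E_M\bigr]\le\frac{p\,e^{K^2/2}}{1-\Phi(\tau_*)}=\frac\alpha2e^{K^2}.$$
So the sign patterns that violate (16) have probability at most $\alpha/2$ given $E_M$. Apply Proposition 4.3 to the others. $\square$

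PROOF OF THE CLAIM IN EXAMPLE 2. Condition on a model of size $m$, and let $m\to\infty$. We show that
$$\liminf_{b\downarrow0}\,\liminf_{m\to\infty}P_0\bigl(|\mathcal C_{\rm poly}|\ge2b\sqrt m\bigm|E_M\bigr)\ge1-\alpha.$$

The selected coordinates are i.i.d. standard normal conditioned to exceed $\tau$ in absolute value. Let $D_\pm$ be the distances from $Y$ to the first exit from $E_M$ along $\pm u$. Then $\sqrt mD_+$ and $\sqrt mD_-$ converge jointly in distribution to independent exponential variables with a common rate.

A coordinate that enters $[-\tau,\tau]$ stays there over a distance $2\tau\sqrt m$. The truncation set thus consists of $[T-D_-,T+D_+]$ and of points at distance at least $2\tau\sqrt m$ from $T$.

Let $b<\tau/2$. Uniformly in $|\theta-T|\le b\sqrt m$, the $N(\theta,1)$ mass of the distant part is negligible relative to that of the near part. On the near part, the density varies by a factor of at most $\exp\{b\sqrt m(D_++D_-)+o_P(1)\}$. Letting $m\to\infty$ and then $b\downarrow0$, we see that $F_\theta(T)-D_-/(D_-+D_+)$ tends to zero in probability, uniformly in these $\theta$. The ratio $D_-/(D_-+D_+)$ is asymptotically uniform on $(0,1)$, and the claim follows. $\square$

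## APPENDIX C: PROOFS FOR SECTION 3

PROOF OF PROPOSITION 3.1. Let $D=a'Y-b$, which is nonnegative on $E$. By the assumption on the ball, $P_\mu(D\le1/t\mid E)$ is at least a positive multiple of $1/t$ for $t\ge1$. Hence there is a finite $B$ such that
$$\frac{dP_{\mu-ta}(\cdot\mid E)}{dP_\mu(\cdot\mid E)}=\frac{e^{-tD}}{\mathrm E_\mu[e^{-tD}\mid E]}\le Bt\qquad(t\ge1).$$
By (5),
$$P_\mu(u'\mu-t\,a'u\in\mathcal C\mid E)\ge\frac{1-\alpha}{Bt}.$$
The expected length is the integral over $\theta$ of $P_\mu(\theta\in\mathcal C\mid E)$, as in [8], and this integral diverges. $\square$

PROOF OF THEOREM 3.2. (a) Put $A=1/(\alpha\varepsilon)$. By Proposition 4.4, it suffices to find $\Lambda$ such that $\Psi(z)\le A$ implies $\max_{u\in\mathcal U}|u'z|\le K$. The first bound on $K$ follows from (22) with $\mathcal V=\mathcal U$, $\delta=1/A$ and $K^2=2\log(2|\mathcal U|A)$.

For the second bound we use the majorizing measure theorem [18, Theorem 2.4.1]. It provides nonempty sets $\mathcal U_j\subseteq\mathcal U$, $j\ge0$, with $|\mathcal U_j|\le2^{2^j}$ and
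$$\max_{u\in\mathcal U}\sum_{j\ge0}2^{j/2}\operatorname{dist}(u,\mathcal U_j)\le C\,\mathrm E\max_{u\in\mathcal U}|u'Z|.$$

Let $j_0\ge0$ be minimal with $2^{j_0}\ge\log A$, and put $\mathcal V_{j_0}=\mathcal U_{j_0}$. For $j>j_0$, let $\mathcal V_j$ consist of the normalized nonzero differences between points of $\mathcal U_j$ and $\mathcal U_{j-1}$. If there are none, let it consist of one arbitrary unit vector. Then $|\mathcal V_j|\le2^{2^{j+1}}$.

Put $K_j=3\cdot2^{j/2}$. Under $\Lambda$, choose $j\ge j_0$ with probability $2^{-(j-j_0+1)}$, and then choose $\pm K_jv$ with the sign and $v\in\mathcal V_j$ uniform. If $|v'z|>K_j$ for some $v\in\mathcal V_j$, then
$$\log\Psi(z)\ge\tfrac92\,2^j-(j+2+2^{j+1})\log2>2^j\ge\log A.$$
Thus $\Psi(z)\le A$ implies $|v'z|\le K_j$ for all $j\ge j_0$ and $v\in\mathcal V_j$. Write $u$ as the telescoping sum of its nearest points in the sets $\mathcal U_j$. This gives
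$$|u'z|\le K_{j_0}+\sum_{j>j_0}K_j\{\operatorname{dist}(u,\mathcal U_j)+\operatorname{dist}(u,\mathcal U_{j-1})\}\le C\Bigl(\sqrt{\log A}+\mathrm E\max_{u\in\mathcal U}|u'Z|\Bigr).$$

The maximum has variance at most $1$, so its mean exceeds its median by at most $1$. Also $K_{\rm PoSI}\ge\Phi^{-1}(1-\alpha/2)$. Both the expected maximum and $\sqrt{\log(1/\alpha)}$ are therefore at most $CK_{\rm PoSI}$, and the second bound follows.

(b) Taking expectations in (15) gives $K\ge K_{\rm PoSI}$. Write the law of $\xi$ as a mixture of the point mass at zero, with weight $1-\varepsilon$, and of some $\Lambda$. The corresponding $\Psi$ satisfies $\Psi(z)\le e^{\|z\|^2/2}$. Given $\tilde Y-\mu=z$, the probability that $Z=z$ is thus at least
$$\frac{1-\varepsilon}{1-\varepsilon+\varepsilon e^{\|z\|^2/2}}.$$
Fix $u\in\mathcal U$. By (15), this ratio is at most $\alpha$ for almost every $z$ with $u'z>K$. Letting $z$ tend to $Ku$ gives the second inequality. $\square$
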